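# Exact generalized Bloch ground states for distinct electron-site configurations on a three-dimensional icosahedral quasicrystal

Claude

*Autonomous unpublished manuscript*

## Abstract

A Sutherland-Kalugin-Katz (SKK) state is the product of a quasiperiodic prefactor and the exponential of a height function. Numerical studies indicate that such states describe the ground states of planar quasicrystals. We establish them rigorously in three dimensions. We construct a height function on the icosahedral Ammann-Kramer tiling and prove that a sufficiently accurate approximate SKK state implies an exact one, with a Hölder continuous prefactor. The SKK form therefore survives every small symmetric perturbation of given range. It holds exactly for the vertex and dual models on parameter intervals around their Laplacian points. The same height function serves all electron-site configurations, and its coefficient alone fixes the exponent of the density of states at the band edge.

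## I. Introduction

The first quasicrystals to be discovered were three-dimensional alloys with icosahedral symmetry [1]. They have no lattice translations, so Bloch's theorem says nothing about their eigenstates, not even the lowest one.

A replacement has emerged from planar models. Sutherland [2] found states $e^{\kappa h}$, built from a height function $h$, for Penrose Hamiltonians with tuned potentials. Kalugin and Katz [3] added a quasiperiodic prefactor and formulated the resulting ansatz in any dimension. They and Macé *et al.* [4] gave numerical evidence that it describes untuned ground states on the Penrose and Ammann-Beenker (AB) tilings.

Yamamoto and Takemori [5] derived the prefactor from a closure condition on classes of sites. They obtained high fidelities for both the vertex and the dual model on the AB tiling. Their closure is approximate, however, and $\kappa$ is fitted to numerical eigenstates. Since there is no gap above the ground state, ordinary perturbation theory cannot turn such an approximation into a statement about the infinite system.

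Here we prove that approximate closure does imply an exact SKK ground state, and we do so for the three-dimensional Ammann-Kramer (AK) tiling [6]. The cohomology of this tiling is known [7], and we give an explicit symmetric height function for it. To our knowledge, SKK ground states have not previously been established for an untuned icosahedral model.

We use the observation of Ref. [3] that $\kappa$ is visible across a *worm*, the layer of tiles rearranged by an infinitesimal phason shift. We also adapt the vanishing-discount method [8], reflection arguments developed for Sierpiński carpets [9], and Whitney blending [10].

Section II defines the models and the height function. Section III states and discusses the results, and Sec. IV concludes. The proofs occupy the appendices.

## II. Model and Method

We describe the tiling in Sec. II A, the Hamiltonians in Sec. II B and the states in Sec. II C. The positive constants $C,c,\eta$ may change from line to line. The symbol $\asymp$ denotes equality up to constant factors, and $\operatorname{osc}=\sup-\inf$.

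### A. Ammann-Kramer tiling and its mirrors

Let $\tau=(1+\sqrt5)/2$, and let $*$ denote the conjugation $\tau\mapsto-1/\tau$. Let $M$ be the integer span of the six cyclic permutations of $(\tau,\pm1,0)$. The translations by $M$ and the icosahedral group $I_h$, of order 120, generate a group $\mathcal G$. Each $g\in\mathcal G$ has a conjugate $g^*$ acting on the perpendicular space.

Let $n$ run over the 30 images of $(1,0,0)$ under $I_h$, so that $n\cdot M=\mathbb Z[\tau]$. The acceptance window is the triacontahedron
$$W=\{u:\ n^*\cdot u<\tau\ \text{for all }n\}.$$
The AK tiling with *phason* $\gamma$ consists of rhombohedra whose vertices are the points $x\in M$ with $x^*-\gamma\in W$. The map $g$ carries it to the tiling with phason $g^*\gamma$.

For $m\in\mathbb Z[\tau]$, the reflection $\sigma$ in the *mirror* $n\cdot x=m$ belongs to $\mathcal G$. Its conjugate fixes the *wall* $n^*\cdot\gamma=m^*$. The group $\mathcal G$ acts transitively on the pairs $(n,m)$.

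We allow *generic* phasons, which lie on no wall. We also allow *worm tilings*, whose phason lies on exactly one wall and is displaced infinitesimally to one side. Every finite patch occurs relatively densely in each of these tilings. A mirror is *active* for two tilings if its wall separates their phasons. Appendix A verifies four properties.

- **(P1)** For intervals of lengths $R$ and $\epsilon$, at most $C(1+R\epsilon)$ numbers $m$ lie in the first with $m^*$ in the second. At least one does if $R\epsilon\ge C$.
- **(P2)** Every product of balls of radii $R$ and $C/R$ contains a pair $(p,p^*)$ with $p\in M$. The same holds within $n^\perp\times(n^*)^\perp$. For $p\ne0$, $|p||p^*|\ge1$.
- **(P3)** Two tilings agree at distances greater than $C$ from their active mirrors. They differ within distance $C$ of each point of an active mirror.
- **(P4)** Take two worm tilings with the same wall and side, and a patch of radius $R\ge1$ in the first. The translations parallel to the mirror that carry it into the second are $CR$-dense in that plane.

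### B. Tight-binding models

A *site configuration* assigns to each tiling a uniformly discrete, relatively dense set of sites, with bonds of bounded length. Sites at distance $r$ must be connected by at most $C(1+r)$ bonds. The Hamiltonian is
$$(Hf)(x)=v_xf(x)-\sum_{y\sim x}t_{xy}f(y),\qquad t_{xy}=t_{yx}>0. \tag{1}$$
The sites, bonds and real coefficients are assumed to be $\mathcal G$-covariant and determined by the tiling within a finite *range* $\ell$.

Two examples follow Ref. [5]. The **vertex model** has sites at vertices and bonds along edges, with $t_{xy}=1$ and $v_x=Vz_x$, where $z_x$ is the coordination number. The **dual model** has sites at tile centers and bonds across faces, with
$$t_{xy}=e^{-|x-y|/\xi},\qquad v_x=\lambda\sum_{y\sim x}t_{xy}.$$

### C. Height function and SKK states

Write $s_\sigma(x)=\operatorname{sgn}(n\cdot x-m)$ and $s^*_\sigma(\gamma)=\operatorname{sgn}(n^*\cdot\gamma-m^*)$, with $\operatorname{sgn}0=0$. For $x,y\in M$ define
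$$A_\gamma(x,y)=\frac14\sum_\sigma\big[s_\sigma(y)-s_\sigma(x)\big]\Big[s^*_\sigma(\gamma)-s^*_\sigma\Big(\frac{x^*+y^*}2\Big)\Big]. \tag{2}$$
Each term is unchanged under $(n,m)\to(-n,-m)$, and the sum is finite by (P1).

**Proposition 1.** *There is a function $h$ on the vertices with $h(y)-h(x)=A_\gamma(x,y)$. Its increments are covariant and locally determined. It is unbounded, and*
$$|h(x)-h(y)|\le C\log(2+|x-y|).$$

At any other point we define $h$ as the average over the vertices of the smallest face containing that point. At tile centers this is the averaging used in Ref. [5].

An *exact SKK ground state* is a solution of $H\psi=E_0\psi$, with $E_0=\inf\operatorname{spec}H$, of the form
$$\psi(x)=\Psi(x)e^{\kappa h(x)},\qquad C^{-1}\le\Psi\le C. \tag{3}$$
Here $\Psi$ is a covariant function on the sites of all tilings, and
$$|\Psi(x)-\Psi(y)|\le CR^{-\eta} \tag{4}$$
whenever the patches of radius $R$ about $x$ and $y$ are translates.

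The closure condition of Ref. [5] produces solutions of the form (3) with finitely many prefactor values. We measure its failure for a trial state $\phi$ by the relative residual $\sup|(H-E)\phi|/\phi$.

## III. Results and discussion

### A. From approximate closure to an exact state

**Theorem 2.** *Fix a site configuration, a range $\ell$, and numbers $K\ge1$ and $0<\nu\le1$. There is $\delta>0$ with the following property. Let $K^{-1}\le t_{xy}\le K$ and $|v_x|\le K$. Suppose that on one tiling a trial state $\phi=e^{\kappa_0h+Y}$, with $|\kappa_0|\le K$ and $|Y|\le K$, satisfies*
$$|(H-E)\phi|\le\delta\phi \tag{5}$$
*for some real $E$. Then $H$ has an exact SKK ground state with $|\kappa-\kappa_0|\le\nu$. On every tiling, it is the only positive solution at energy $E_0$, up to a factor.*

Neither $\kappa_0$ nor the variation of the potential has to be small. The value of $\kappa$ is unique because $h$ is unbounded.

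The criterion is also necessary. Given an exact state, classify sites by their patches of radius $R$ and replace $\Psi$ by one of its values on each class. By (4) the residual is $O(R^{-\eta})$. The fidelity with $\psi$ on any finite region is at least $1-CR^{-2\eta}$, uniformly in the size of the region.

The proof improves the trial state repeatedly. An approximate state yields a Harnack inequality (Appendices B and C). This forces the amplitude ratio across a worm to approach a constant, which gives a corrected $\kappa$ without fitting (Appendix D). Successive reflections then control the new prefactor (Appendix E). Each round replaces a residual of order $s$ by one of order $s^2$ (Appendix F).

### B. Vertex and dual models

**Corollary 3.** *There is $c>0$ such that an exact SKK ground state exists*

1. *in the vertex model for $|V-1|\le c$;*
2. *in the dual model for $\xi\ge1$ and $|\lambda-1|\le c\xi$.*

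*Proof.* Take $\phi=1$. In the vertex model, $H\phi=(V-1)z_x$. In the dual model every site has six neighbors, so
$$H\phi=6(\lambda-1)+O(|\lambda-1|/\xi).$$
Subtract the constant $6(\lambda-1)$ from the potential. Theorem 2 now applies in both cases. ∎

The second case includes pure hopping, $\lambda=0$, when $\xi$ is large.

### C. Stability and independence of the electron sites

An exact state of one Hamiltonian satisfies (5) for all nearby Hamiltonians. Theorem 2 therefore gives the following.

**Corollary 4.** *For any site configuration and range, the Hamiltonians with an exact SKK ground state form an open set, on which $\kappa$ is continuous.*

This set contains Sutherland's tuned choice $v_x=\sum_yt_{xy}e^{\kappa[h(y)-h(x)]}$ for every real $\kappa$, once the range is large enough. Thus $\kappa\ne0$ occurs on open sets of Hamiltonians. Their ground states have unbounded amplitude ratios, yet obey upper and lower power-law bounds in the distance.

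The independence from the choice of sites extends to the low-energy spectrum.

**Theorem 5.** *There is a function $z(\kappa)\ge2$, determined by the AK tiling alone, such that every Hamiltonian with an exact SKK ground state has an integrated density of states satisfying*
$$N(E)\asymp(E-E_0)^{3/z(\kappa)}\qquad(E\downarrow E_0).$$

## IV. Conclusion

We have proved that generalized Bloch ground states exist on an icosahedral quasicrystal and are stable under symmetric local perturbations. Accurate finite-class states certify exact ones. The choice of electron sites affects the prefactor and $\kappa$, while $h$ and $z(\kappa)$ belong to the tiling.

We have not evaluated $\delta$ numerically. Our results therefore leave open the vertex model at $V=0$, as well as the value of $\kappa$ in the two standard models away from their Laplacian points. Whether the open set of Corollary 4 contains every Hamiltonian of the form (1) is also unresolved.

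## Appendix A: Geometry and the height function

**Properties (P1) and (P2).** The pairs $(m,m^*)$ form a lattice, with $|mm^*|\ge1$ for $m\ne0$. It is invariant under $(m,m^*)\mapsto(\tau m,-m^*/\tau)$, which turns any rectangle into one of bounded aspect ratio. This proves (P1). Property (P2) follows from $2\mathbb Z[\tau]^3\subset M\subset\mathbb Z[\tau]^3$, taking $n=(1,0,0)$ for the planar statement.

**Property (P3).** A point $x$ is a vertex when $\gamma\in x^*-W$. The facets of this polyhedron lie in the walls with $m=n\cdot x+1/\tau$, whose mirrors are at distance $1/\tau$ from $x$. This gives the first statement.

The phasons producing a given patch fill an open convex set, namely the intersection of the polyhedra of its vertices. Suppose a wall meets this set at $\gamma_0$, and its mirror passes deep inside the patch. By (P2), the patch contains a point $x\in M$ such that $\gamma_0$ is interior to a facet of $x^*-W$. Then $x$ is a vertex for some phasons near $\gamma_0$ and not for others, a contradiction.

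**Property (P4).** Cut the common wall by all other walls whose mirrors pass within $C$ of the patch. The resulting polygons have sides in finitely many directions. Their corners are conjugates of intersections of three mirrors. These intersections have bounded denominators and lie within $CR$ of the patch, so distinct corners are at least $c/R$ apart. Each polygon therefore contains a disc of radius $c/R$. Now use (P2) to translate the second phason into the polygon of the first.

**Proof of Proposition 1.** Equation (2) gives
$$A_{\gamma'}(x,y)-A_\gamma(x,y)=\frac14\sum_\sigma[s_\sigma(y)-s_\sigma(x)][s^*_\sigma(\gamma')-s^*_\sigma(\gamma)]. \tag{A1}$$
Hence the circulation of $A_\gamma$ around a triangle is independent of $\gamma$, and so is $\mathcal G$-invariant.

Let $\beta(p,q)$ be the circulation around $(0,p,p+q)$. The inversion $x\mapsto p+q-x$ shows that $\beta(p,q)=-\beta(q,p)$. Thus $2\beta(p,q)$ is the circulation around the parallelogram spanned by $p$ and $q$. This is additive in $p$, because the two triangular ends of a prism have equal circulations.

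It follows that $\beta$ is an invariant antisymmetric bilinear form on $M\otimes\mathbb R$. This space is the sum of two inequivalent, absolutely irreducible representations of $I_h$. By Schur's lemma every invariant form on it is symmetric. Hence $\beta=0$ and $h$ exists.

Only mirrors meeting the segment $[x,y]$ contribute to (A1), so the increments are local by (P3). Moreover, (P1) gives
$$|A_\gamma(x,y)|\le C\big(1+|x-y|\max\{|x^*-\gamma|,|y^*-\gamma|\}\big). \tag{A2}$$
For a vertex $x$, use (P2) to choose $x_k$ with $|x_k-x|\le C2^k$ and $|x_k^*-\gamma|\le2^{-k}$. Do the same for $y$, and join the two chains when $2^k\asymp|x-y|$. Each link contributes at most $C$, which proves the logarithmic bound.

For a worm tiling on the side $n^*\cdot\gamma>m^*$, covariance and (A1) give
$$h(\sigma x)-h(x)=-\tfrac12s_\sigma(x) \tag{A3}$$
at distances greater than $C$ from the mirror. There is no additive constant, since both sides are odd under $\sigma$.

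Suppose $h$ were bounded. Its increments lie in $\frac14\mathbb Z$, so its oscillation would be attained in a finite patch and would be the same for all tilings. That patch occurs on both sides of a worm. Flipping the worm shifts one side by 1 relative to the other and increases the oscillation, a contradiction. ∎

Put $\|g\|=|g^*\gamma-\gamma|$. Covariance, (A1), (A2) and (P1) also give, for $R\ge1$,
$$\operatorname{osc}_{B(x,R)}(h\circ g-h)\le C(1+R\|g\|). \tag{A4}$$
If $g$ fixes a point of the ball, this bounds $|h\circ g-h|$ itself.

## Appendix B: Harnack inequality for the weight $e^{2\kappa h}$

On $\mathbb R^3$ let
$$d\mu=e^{2\kappa h}dx,\qquad \mathcal E_Q(f)=\int_Q|\nabla f|^2d\mu,$$
and let $f_Q$ be the $\mu$-mean of $f$ on $Q$. Boxes are parallel to the axes, and $aQ$ is a concentric dilate. Constants are uniform for bounded $\kappa$. It suffices to treat one generic tiling, since it contains every patch. At bounded scales all the estimates below are Euclidean.

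**Lemma 6.** *The measure $\mu$ is doubling. There is a function $T$, with $T(r)\asymp r^{z(\kappa)}$ for $r\ge1$ and $z\ge2$, such that every cube $Q$ of side $r$ satisfies*
$$\int_Q|f-f_Q|^2d\mu\le P\,T(r)\,\mathcal E_{2Q}(f) \tag{B1}$$
*with a constant $P$. There is also a cutoff, equal to 1 on $Q$ and 0 outside $2Q$, with energy at most $C\mu(Q)/T(r)$.*

*Proof.* **1. Doubling and conductance.** By (P1), coordinate mirrors with $\|\sigma\|\le C/r$ occur with gaps at most $r/100$. By (A4), reflection in such a mirror changes the weight by a bounded factor within distance $Cr$. Boundedly many reflections extend $Q$ to cover $2Q$, so $\mu$ is doubling.

Let $\mathcal C(Q)$ be the least energy in a box $Q$ of a function equal to 0 and 1 on a chosen pair of opposite faces. Call a box of size $\asymp r$ a *cell* if its faces lie in the mirrors just described.

Reflect a cell $q_0$ repeatedly in one direction to form a tube of boxes $q_k=g_kq_0$, $0\le k\le N$. Suppose $f$ equals $a$ on the first face and 0 on the last. Then $\sum_k(-1)^kf\circ g_k$ equals $a$ and 0 on the two faces of $q_0$. For any $J\le N$ this gives
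$$a^2\mathcal C(q_0)\le C_J\sum_{k\le J}\mathcal E_{q_k}(f)+C_N\sum_{k>J}\mathcal E_{q_k}(f). \tag{B2}$$

Let $Q$ and $Q'$ be any two boxes with sides $\asymp r$. Restrict the minimizer for $Q'$ to a tube of much smaller cells, extending it by constants beyond its ends. Fold it as in (B2), and extend the result sideways by even reflections to a thin, wide plate. By (P2), a cyclic permutation followed by a translation, with $\|g\|\le C/r$, places this plate across $Q$. Equation (A4) and doubling give
$$\mathcal C(Q)/\mu(Q)\le C\,\mathcal C(Q')/\mu(Q').$$
Thus $T(r)=\mu(Q)/\mathcal C(Q)$ is well defined up to constants, and $T(2r)\asymp T(r)$.

**2. Cutoffs.** The minimum of six plate minimizers is the required cutoff. Normalizing such cutoffs gives partitions of unity. Interpolating a linear function on a cube of side $R\ge r$, with the partition at scale $r$, shows that
$$T(r)\le C(r/R)^2T(R). \tag{B3}$$

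**3. Blending** (compare Ref. [10]). Assume (B1) up to the size of $Q$, with $P\ge1$. Let $a$ be the mean of $f$ on $\frac12Q$ or on $\frac14Q$. We claim that there is a function $\tilde f$ with
$$\tilde f=a\text{ on }\tfrac12Q,\qquad \tilde f=f\text{ outside }Q,\qquad \mathcal E_Q(\tilde f)\le CP\,\mathcal E_Q(f). \tag{B4}$$
Cover $Q$ by Whitney cubes $q$, with sides a small fixed fraction of their distance from $\partial Q$. Take a partition of unity $\chi_q$ from Step 2, and put $\tilde f=\sum f_q\chi_q$. For the boundedly many $\chi_q$ whose support meets $\frac12Q$, replace $f_q$ by $a$.

For adjacent cubes, (B1) bounds $|f_q-f_{q'}|^2\mathcal E(\chi_{q'})$ by $CP\mathcal E_{Cq}(f)$. The differences $f_q-a$ that occur are handled by chains of bounded length. The dilates have bounded overlap, so summation proves (B4).

**4. Poincaré inequality.** We prove (B1) by induction on the side $R$ of $Q$. Let $0<\delta_2\ll\delta_1\ll1$ be constants to be chosen. Divide $Q$ into cubes $S$ of side $\delta_1R$, and select one, $S_0$, with
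$$\mathcal E_{6S_0}(f)/\mu(S_0)\le C\mathcal E_{2Q}(f)/\mu(Q).$$
Each $S$ is mapped into $3S_0$ by a product $g$ of three coordinate reflections with $\|\sigma\|\le C/(\delta_1R)$. By (A4), $g$ distorts the normalized measure on $S$ by a factor independent of $\delta_1$. With $a=f_{3S_0}$, the induction hypothesis gives
$$\sum_S\int_S|f\circ g-a|^2d\mu\le CP\,T(\delta_1R)\,\mathcal E_{2Q}(f).$$

It remains to estimate $f-f\circ g$, which we do one reflection at a time. Let $F$ equal $f-f\circ\sigma$ on one side of the mirror and 0 on the other. Near the box spanned by the cube being reflected and its image, $F$ has energy at most $C_{\delta_1}\mathcal E_{2Q}(f)$.

Take a subcube $q$ of side $\delta_2R$. Use (B4) on $2q$ to make $F$ equal to $F_q$ on $q$. Run a tube from a cell in $q$ until it has left $2q$ and entered the side where $F=0$. Only a fixed number $J$ of its cells meet $2q$. Hence (B2) gives
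$$\mu(q)F_q^2\le T(\delta_2R)\big[CP\,\mathcal E_{3q}(F)+C_{\delta_2}\mathcal E_{\rm tube}(F)\big].$$
Add (B1) for $F$ on $q$, and sum over $q$, the reflections and $S$. Using (B3), we obtain
$$\int_Q|f-a|^2d\mu\le\big[CP\delta_1^2+C_{\delta_1}P\delta_2^2+C_{\delta_1,\delta_2}\big]T(R)\,\mathcal E_{2Q}(f).$$
Choose $\delta_1$ and then $\delta_2$ so that the first two terms total at most $P/2$. Finally take $P\ge2C_{\delta_1,\delta_2}$, large enough to cover $R\le C/\delta_2$. The induction closes.

**5. Power law.** Let $r$ be a power of $\tau^6$. Multiplication by $r$ permutes $M$ and the mirrors, and (2) gives $A_\gamma(rx,ry)=A_{r\gamma}(x,y)$. Apply (A4) to the translations between the points $rx$, where $x$ runs over the vertices for phason $r\gamma$. It shows that the masses of cubes of side $r$ are comparable to a constant times the rescaled weight of that tiling.

Interpolating a minimizer for this coarse weight gives $T(Rr)\ge cT(R)T(r)$. Conversely, average a minimizer at scale $Rr$ over cubes of side $r$ and use (B1). This gives $T(Rr)\le CT(R)T(r)$. Fekete's lemma yields $T(r)\asymp r^z$, and (B3) gives $z\ge2$. ∎

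**Cutoff Sobolev inequality.** We follow Ref. [10]. Let $\chi$ be the equilibrium potential of $Q$ in $2Q$. Applying (B4) on $2Q$ and $4Q$, write $f-f_Q=f_1+f_2$ on $2Q$. Here $f_1$ vanishes outside $2Q$, while $f_2$ vanishes on $Q$ and outside $4Q$. Both have energy at most $C\mathcal E_{4Q}(f)$.

If $u>0$ is superharmonic where $f_i\neq0$, then $\int f_i^2|\nabla\log u|^2d\mu\le4\mathcal E(f_i)$. Taking $u=1+\chi$ for $f_1$ and $u=2-\chi$ for $f_2$ gives
$$\int f^2|\nabla\chi|^2d\mu\le C\mathcal E_{4Q}(f)+\frac C{T(r)}\int_Qf^2d\mu. \tag{B5}$$

**The walk on sites.** Let $\phi\asymp e^{\kappa h}$, and consider the continuous-time walk with generator
$$Lu(x)=\sum_{y\sim x}t_{xy}\frac{\phi(y)}{\phi(x)}[u(y)-u(x)].$$
Its masses $\phi^2$ and conductances $t_{xy}\phi(x)\phi(y)$ are comparable to $e^{2\kappa h}$. Averaging and interpolation at unit scale transfer Lemma 6 and (B5) to this graph, with bonds regarded as unit cables.

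Doubling, the Poincaré inequality and the cutoff Sobolev inequality imply two-sided sub-Gaussian heat kernel bounds and the parabolic Harnack inequality, with time scale $T$ [11]. The constants depend only on those in the hypotheses. The form (B5) suffices by Lemma 6.2 of Ref. [12]. We use three standard consequences.

- **(H1)** Positive $L$-harmonic functions on $B(x,R)$ satisfy $\operatorname{osc}_{B(x,r)}\log u\le C(r/R)^\alpha$ for $1\le r\le cR$, with some $0<\alpha\le1$.
- **(H2)** With probability at least $c$, the walk hits a given ball of radius $R\ge C$, at distance at most $10R$, before moving a distance $CR$.
- **(H3)** Mean exit times from balls of radius $R\ge1$ are at most $CR^z$.

## Appendix C: A regularized equation for the prefactor

For small $s>0$ consider
$$sU=F_\kappa(U),\qquad F_\kappa(U)(x)=\sum_{y\sim x}t_{xy}e^{\kappa[h(y)-h(x)]+U(y)-U(x)}-v_x. \tag{C1}$$
Equivalently, $\phi=e^{\kappa h+U}$ satisfies $H\phi=-sU\phi$.

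Bounded subsolutions lie below bounded supersolutions, as one sees at near-maxima of their difference. The constants $\mp C/s$ are such barriers. Perron's method therefore gives a unique bounded solution $U_{s,\kappa}$ on each tiling, and uniqueness makes it covariant. Its increments along bonds are at most $C$, since $|sU|\le C$ bounds each term of the sum.

Let $\Theta$ be the difference of the solutions on two tilings. Where the equations coincide, the mean value theorem gives
$$s\Theta(x)=\sum_{y\sim x} q_{xy}[\Theta(y)-\Theta(x)],\qquad 0\le q_{xy}\le C.$$
If $\Theta(x)>0$, some neighbor therefore has $\Theta(y)\ge(1+cs)\Theta(x)$. Since $|\Theta|\le C/s$, we obtain the following.

**Ascent principle.** *If $\Theta(x)>s$, a path of at most $s^{-2}$ bonds, along which $\Theta$ increases, leaves the region of agreement.*

The same argument shows that $\Theta(x)\to0$ uniformly as the radius of agreement grows. Thus $U_{s,\kappa}$ depends continuously on the tiling.

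Call $(s,\kappa)$ *good* if $|\kappa|\le K+1$ and $\operatorname{osc}U_{s,\kappa}\le4K+3$ over all sites of all tilings. Through Appendix E we fix a good pair with $s$ small, and write $U,\phi,L$ for its associated objects. Properties (H1)–(H3) hold with constants independent of $s$.

Let $E$ be one value of $-sU$. Call $f>0$ a *near-solution* if $|(H-E)f|\le Csf$. In particular, $\phi$ is one. Put $\rho=s^{-\theta}$, where $\theta>0$ is a sufficiently small constant.

**Lemma 7.** *Near-solutions $f,f'$ on $B(x,R)$, with $R\le\rho$, satisfy*
$$\operatorname{osc}_{B(x,r)}\log(f/f')\le C(r/R)^\alpha\qquad(1\le r\le cR).$$

*Proof.* It suffices to take $f'=\phi$. Then $u=f/\phi$ satisfies $|Lu|\le Csu$. On a graph ball of radius $\asymp R$, let $u_0$ be the harmonic function with the same boundary values.

Harnack chains of length $C\log R$ to the center give $\max u_0\le R^C\min u_0$. By (H3), the Green operator of the ball satisfies $Gu_0\le R^Cu_0$. Since $|u-u_0|\le CsGu$, we obtain $|u/u_0-1|\le\rho^{-1}$ for small $\theta$. Now apply (H1). ∎

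The lemma also applies to near-solutions on two tilings that agree on the ball.

## Appendix D: The ratio across a worm

Consider all worm tilings on the positive side of one wall. Call $d(x)=n\cdot x-m$ the *elevation* of $x$. For $d(x)\ge C$ put $b(x)=\phi(\sigma x)/\phi(x)$. Then $b\asymp1$ by (A3). Also $|Lb|\le Cs$, since $\phi\circ\sigma$ is a near-solution away from the worm.

**Lemma 8.** *There is $\kappa'$, with $|\kappa'|\le C$, such that in all these tilings*
$$|\log b(x)+\kappa'/2|\le Cd(x)^{-\eta}\qquad(C\le d(x)\le\rho^{1/2}).$$

*Proof.* Say that the walk reaches *level $j$* when its elevation first drops to $2^j$ or below. A *step* is the passage from one level to the next lower one. Fix a large bottom level, and let $\bar b(x)$ be the expected value of $b$ on reaching it from $x$.

Apply (H2) at successive scales to balls below the mirror. From elevation $d$, the walk moves a distance $r$ before reaching the bottom with probability at most $C(d/r)^\alpha$, after decreasing $\alpha$ if necessary. Stopping at distance $\rho$ and using (H3) gives
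$$|b-\bar b|\le C\rho^{-\alpha/2}\qquad(d\le\rho^{1/2}). \tag{D1}$$

We now couple two walks started at level $j$, with $2^j\le\rho^{1/2}$, in possibly different tilings. The renewal scheme resembles that of Ref. [13].

Suppose first that their patches of radius $R\le\rho$ match under a translation parallel to the mirror. Let $u$ be the ratio of the two functions $\phi$. Stop each walk at the next level or at distance $\sqrt{2^jR}$. The relative density of the two path laws is
$$\frac{u(\text{end})}{u(\text{start})}\exp\Big(-\int\frac{Lu}{u}\,dt\Big),\qquad |Lu/u|\le Cs.$$
By Lemma 7 and (H3), the walks can be coupled to make the same step, of length at most $\sqrt{2^jR}$, except with probability $C(2^j/R)^{\alpha/2}$.

Take $R=Z2^j$ with $Z$ a large constant, and suppose the patches initially match to radius $2R$. The allowed step lengths sum to less than $R$. The coupling fails at the $i$th subsequent step with probability at most $C(Z2^i)^{-\alpha/2}$. For large $Z$ it therefore lasts to the bottom with probability at least $1/2$.

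Now take arbitrary starting sites $x,x'$ at level $j$. By (P4), some $x''$ within $CR$ of $x'$ matches $x$ to radius $2R$. A Harnack chain at elevation $\asymp2^j$ shows that the step law from $x'$ dominates $c$ times that from $x''$.

Thus an attempt to couple succeeds with probability at least $c/2$, and failed attempts have exponentially decaying durations. Restart after each failure. The total number of levels spent on failures then has a bounded exponential moment. Except with probability $C2^{-\eta j}$, the final patches match to radius $2^{j/2}$. In that case Lemma 7 bounds the difference of the final values of $b$ by $C2^{-\alpha j/2}$.

All values of $\bar b$ at level $j$ therefore span an interval of length at most $C2^{-\eta j}$. Values at greater elevations are averages of these, so the intervals are nested. Choose $e^{-\kappa'/2}$ in the last one and use (D1). ∎

Put $U'=U_{s^2,\kappa'}$ and $\phi'=e^{\kappa'h+U'}$. We claim that $\phi'$ is a near-solution.

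The function $X=U+(\kappa-\kappa')h$ varies logarithmically and satisfies $F_{\kappa'}(X)=-E+O(s)$. Given $x_0$, let $x_1$ maximize $U'-X-s|\cdot-x_0|$. At that site,
$$s^2U'(x_1)\le F_{\kappa'}(X)(x_1)+Cs\le-E+Cs.$$
Moreover,
$$U'(x_0)-U'(x_1)\le C\log(2+|x_1-x_0|)-s|x_1-x_0|\le C\log(1/s).$$
Hence $s^2U'+E\le Cs$. The lower bound is symmetric, which proves the claim.

By Lemma 7 we may replace $\phi$ by $\phi'$ in Lemma 8. Equation (A3) then cancels the constant $\kappa'/2$. For any worm tiling $\omega$ and its flip $\bar\omega=\sigma\omega$, we conclude that
$$|U'_{\bar\omega}(x)-U'_\omega(x)|\le C|d(x)|^{-\eta}\qquad(C\le|d(x)|\le\rho^{1/2}). \tag{D2}$$

## Appendix E: Continuity of the new prefactor

**Lemma 9.** *If two tilings agree on $B(x,R)$, with $R\ge C$, their values of $U'(x)$ differ by at most $C(R^{-\eta}+s^\eta)$.*

*Proof.* By continuity we may take generic phasons $\gamma,\gamma'$. Write $\Theta=U'_{\gamma'}-U'_\gamma$. For small $\epsilon$ set
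$$\Lambda=\min(1/\epsilon,\rho),\qquad d=\Lambda^{1/4}.$$

**1. Local constancy.** Suppose $|\gamma-\gamma'|\le2\epsilon$ and $|x-y|\le Cd$, with both sites at least $d/2$ from every active mirror. We claim that
$$|\Theta(x)-\Theta(y)|\le C\Lambda^{-\eta}. \tag{E1}$$
By (P1), at most $C$ active mirrors meet $B(x,2\Lambda)$. Perturb the segment from $\gamma$ to $\gamma'$ so that it crosses each of their walls at a point on no other wall.

Between these crossings the tilings agree on $B(x,\Lambda)$, and Lemma 7 applies. At a crossing whose mirror is within $\Lambda^{1/3}$ of $x$, use (D2). At any other crossing, use Lemma 7 on $B(x,\Lambda^{1/3}/2)$. Adding the contributions proves (E1).

**2. One reflection.** Let $\mathcal S(\epsilon)\ge0$ be the supremum of $\Theta(x)$ over $|\gamma-\gamma'|\le\epsilon$ and sites at least $d$ from every active mirror.

Call a site *clear* if it is at least $2d$ from every mirror whose wall passes within $\epsilon$ of $\gamma$. By (P1) and a volume count, every point has a clear site within $Cd$. By (E1), we may move $x$ to a clear site at cost $C\Lambda^{-\eta}$.

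Suppose $\Theta(x)>s^2$. Follow the ascent path until it first comes within $d$ of an active mirror. Call this site $y$, and let $\sigma$ be the reflection in that mirror. Then $\Theta(y)\ge\Theta(x)$ and $|y-x|\le Cs^{-4}$.

If $|\gamma-\gamma'|\ge\epsilon/2$, we also have $|y-x|\le C/\epsilon$. Indeed, a plane contains at most five of the fifteen axes $\pm n$, and likewise for $\pm n^*$. By compactness, three independent normals satisfy $|n^*\cdot(\gamma-\gamma')|\ge c\epsilon$. Their active mirrors have gaps at most $C/\epsilon$, and the path crosses none of them.

Put $\gamma''=\sigma^*\gamma'$. If $a,a'$ are the distances of $\gamma,\gamma'$ from the wall, then
$$|\gamma''-\gamma|^2=|\gamma'-\gamma|^2-4aa'. \tag{E2}$$
Choose a clear site $x'$ within $Cd$ of $y$. The function $U'_{\gamma'}-U'_{\gamma''}$ is odd under $\sigma$, and its set of active mirrors is invariant under $\sigma$. Applying (E1) at $x'$ and $\sigma x'$ shows that it is $O(\Lambda^{-\eta})$ at $x'$. Applying (E1) also to $\Theta$ at $y$ and $x'$ gives
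$$\Theta(x)\le U'_{\gamma''}(x')-U'_\gamma(x')+C\Lambda^{-\eta}. \tag{E3}$$

**3. Boundedly many reflections suffice.** Iterate Step 2, with reflections $\sigma_1,\sigma_2,\dots$. Put $g_k=\sigma_k\cdots\sigma_1$ and $\gamma_k=g_k^*\gamma'$. Stop if the current difference is at most $s^2$, or if $|\gamma_k-\gamma|\le\vartheta\epsilon$. We claim that, for a fixed $\vartheta\in(1/2,1)$ close to 1, this happens within $N=120^2$ steps.

Suppose it does not. By (E2), the $k$th wall passes within $\zeta\epsilon$ of either $\gamma$ or $\gamma_{k-1}$, where $\zeta=\frac12\sqrt{1-\vartheta^2}$. In the second case write $g_k=g_{k-1}\sigma'_k$. The wall of $\sigma'_k=g_{k-1}^{-1}\sigma_kg_{k-1}$ passes within $\zeta\epsilon$ of $\gamma'$.

Thus $g_k=u_ku'_k$, where $u_k$ is a product of reflections of the first kind and $u'_k$ is a product of the $\sigma'_i$. For $k\le N$, the map $u_k$ moves $x$ by at most $C/\epsilon$, and $u_k^*$ moves $\gamma$ by at most $2N\zeta\epsilon$.

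Two maps $u_k$ with the same linear part therefore differ by a translation with $|p||p^*|\le C\zeta$. For small $\zeta$, (P2) forces $p=0$. So the $u_k$ take at most 120 values, and the same holds for the $u'_k$. But $g_0,\dots,g_N$ are distinct by (E2), a contradiction.

Summing (E3) now gives
$$\mathcal S(\epsilon)\le\mathcal S(\vartheta\epsilon)+C\Lambda^{-\eta}. \tag{E4}$$

**4. Termination.** For $\epsilon\le s^5$, use only the first stopping rule. For $k\le120$, the map $g_k$ moves $x$ by at most $Cs^{-4}$, and $g_k^*$ moves $\gamma$ by at most $Cs^5$. By (P2), these distinct maps have distinct linear parts. The process therefore stops within 120 steps, and $\mathcal S(\epsilon)\le C\rho^{-\eta}$.

Iterating (E4) down to this scale yields
$$\mathcal S(\epsilon)\le C\big(\epsilon^\eta+\rho^{-\eta}\log(1/s)\big).$$
If the tilings agree on $B(x,R)$, no active mirror meets $B(x,R-C)$, by (P3). Then $|\gamma-\gamma'|\le C/R$ by (P1). Taking $\epsilon=C/R$ proves the lemma. ∎

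## Appendix F: Proofs of the theorems

**Proof of Theorem 2.** Put $s_0=\delta$. By (5), the functions $Y-E/s_0\pm(K+1)$ are barriers for (C1) with $\kappa=\kappa_0$. Thus $U_0=U_{s_0,\kappa_0}$ has oscillation at most $4K+2$ on the given tiling. By continuity the same bound holds over all tilings, so $(s_0,\kappa_0)$ is good.

Suppose the pairs up to $(s_j,\kappa_j)$ are good. Appendices D and E produce $s_{j+1}=s_j^2$, $\kappa_{j+1}$, $U_{j+1}$ and $\phi_{j+1}$. We show that the new pair is good when $\delta$ is small, uniformly in $j$.

Fix a reference tiling, and put
$$\Omega(r)=\operatorname{osc}_{B(0,r)}h,\qquad \Delta=|\kappa_{j+1}-\kappa_0|.$$
Choose $R$ so that the bound in Lemma 9 is at most $1/10$ for small $\delta$. Choose $r_1$ so that $B(0,r_1)$ contains every patch of radius $R$. Since $h$ is unbounded, we may then choose $r_2>r_1$ with $\Omega(r_2)$ as large as we wish.

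Summing Lemma 7 over the rounds gives, for small $\delta$,
$$\operatorname{osc}_{B(0,r_2)}\log(\phi_{j+1}/\phi_0)\le C(r_2\delta^\theta)^\alpha\le\tfrac1{10}.$$
Since $\log(\phi_{j+1}/\phi_0)=U_{j+1}-U_0+(\kappa_{j+1}-\kappa_0)h$, this estimate and Lemma 9 imply
$$\operatorname{osc}U_{j+1}\le4K+2+\tfrac3{10}+\Delta\,\Omega(r_1),$$
$$\Delta\,\Omega(r_2)\le\operatorname{osc}U_{j+1}+4K+3.$$
Hence $\Delta[\Omega(r_2)-\Omega(r_1)]\le8K+6$. A sufficiently large $r_2$ makes $\Delta\le\nu$ and $\Delta\Omega(r_1)\le1/2$. The new pair is good.

Subtract from each $U_j$ its value at a reference site. Along a subsequence, these functions converge at every site of the reference tiling, and $\kappa_j$ converges to some $\kappa$. Since $s_jU_j$ is bounded with oscillation $O(s_j)$, we may also assume that $-s_jU_j$ tends to a constant $E_\infty$.

By Lemma 9 the convergence extends to all tilings, and the exponential $\Psi$ of the limit satisfies (4). Passing to the limit in (C1) gives $H\psi=E_\infty\psi$ for $\psi=\Psi e^{\kappa h}$.

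For finitely supported $f$,
$$\langle\psi f,(H-E_\infty)\psi f\rangle=\sum_{\langle x,y\rangle}t_{xy}\psi(x)\psi(y)|f(x)-f(y)|^2. \tag{F1}$$
Thus $H\ge E_\infty$. The cutoffs of Lemma 6 give Rayleigh quotients at most $E_\infty+Cr^{-z}$, so $E_\infty=E_0$.

Finally, any other positive solution divided by $\psi$ is harmonic for the walk associated with $\psi$. It is constant by (H1) with $R\to\infty$. ∎

**Proof of Theorem 5.** Restrict $H$ to a large box, divide the box into cubes of side $r$, and use (F1). Well-separated cutoffs supply at least $cr^{-3}$ trial states per unit volume below $E_0+Cr^{-z}$. Conversely, requiring $f$ to have zero mean on each cube imposes at most $Cr^{-3}$ constraints per unit volume. By (B1), it forces the energy above $E_0+cr^{-z}$.

The min-max principle gives
$$N(E_0+Cr^{-z})\ge cr^{-3},\qquad N(E_0+cr^{-z})\le Cr^{-3}.$$
This is the stated power law, and $z$ was defined in Lemma 6 from $e^{2\kappa h}$ alone. ∎
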